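# Sharp stability and exact decay rates for the Moore–Gibson–Thompson equation with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasiecka and Wang gave sufficient conditions for exponential decay for the Moore–Gibson–Thompson equation with three types of memory. We prove one necessary and sufficient stability criterion for all three types, valid in every parameter regime and for kernels that may be singular, discontinuous or sign-changing. For subexponential kernels we find the exact asymptotics of the solution operator in norm. We also determine exactly when convexity can be dropped from the Lasiecka–Wang theorem, find the sharp mass threshold for memory of type II, and answer a question of Dell'Oro, Lasiecka and Pata on the critical case.

## 1. Setting and known results

Let $A$ be a self-adjoint operator on a Hilbert space $H$, with $a_0=\min\sigma(A)>0$. Let $\alpha,\beta,\gamma>0$. After division by $\tau$ and renaming of the coefficients, the equation of [1] is

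$$u_{ttt}+\alpha u_{tt}+\beta Au_t+\gamma Au-\int_0^t g(t-s)A\big(\lambda u(s)+\mu u_t(s)\big)\,ds=0. \tag{1}$$

The memory is of type I if $(\lambda,\mu)=(1,0)$, of type II if $(\lambda,\mu)=(0,1)$, and of type III if $\lambda>0$ and $\mu=1$. Put

$$\delta=\alpha\beta-\gamma,\qquad \varrho=\int_0^\infty g,\qquad \gamma_0=\gamma-\lambda\varrho .$$

The regimes $\delta>0$, $\delta=0$ and $\delta<0$ are called subcritical, critical and supercritical. The phase space is $\mathcal H=D(A^{1/2})\times D(A^{1/2})\times H$, with squared norm

$$F_0=\|A^{1/2}u\|^2+\|A^{1/2}u_t\|^2+\|u_{tt}\|^2 .$$

A solution is a function with $(u,u_t,u_{tt})\in C([0,\infty);\mathcal H)$ that satisfies (1) in the dual of $D(A^{1/2})$. We write $S(t)$ for the solution operator on $\mathcal H$. *Exponential stability* means $\|S(t)\|\le Ce^{-\eta t}$ for some $\eta>0$.

The best results for (1) that I know of all assume that $g$ is nonnegative, nonincreasing and absolutely continuous.

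* **Type I.** Lasiecka and Wang [1, Theorem 1.4] prove exponential stability if $\delta>0$, $\varrho<\gamma$, $g$ is convex and $g'\le -c_0g$. In [2], convexity is replaced by $g(0)<\alpha\delta$. Conti, Liverani and Pata [3] replace convexity by $g''\ge(\alpha-\epsilon)g'$, and the inequality $g'\le-c_0g$ by an exponential bound on $g$. For $\delta=0$ and convex kernels, exponential stability fails if $A$ is unbounded [4].
* **Type II.** Exponential stability is known for $\delta>0$ under $g'\le-c_0g$ and a smallness condition on $\varrho$ [1, 5]. Dell'Oro, Lasiecka and Pata [6] show that some exponential kernels with $\varrho>\beta-\gamma/\alpha$ produce growing solutions. They leave open whether a suitably calibrated kernel can give exponential stability when $\delta=0$.
* **Type III.** Exponential stability holds if $g$ is convex, $g'\le-c_0g$, $\lambda\varrho<\gamma$, and either $\gamma/\beta<\lambda<\alpha$ or $\gamma/\beta=\lambda=\alpha$ [1].
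* **Slowly decaying kernels.** Under differential inequalities on $g$, the energy is bounded above at the rate of the kernel [2, 7].

For second-order equations with memory, frequency-domain and positivity methods are classical [8, 9]. Recent work in that setting includes a necessary spectral condition for quasi-polynomial kernels [10] and two-sided decay estimates for completely monotone memory [11].

## 2. New results

Our only standing hypothesis is the following.

**(K)** $g\in L^1(0,\infty)$ is real. If $\mu=1$, then $g$ is the sum of a nonnegative nonincreasing integrable function and a function of bounded variation, and we take $g$ right-continuous.

Thus every real integrable kernel is allowed in type I. Let $\hat g$ be the Laplace transform of $g$, and set

$$\Delta_a(z)=\frac{z^3+\alpha z^2}{a}+\beta z+\gamma-(\lambda+\mu z)\hat g(z),\qquad 
\kappa=\inf_{a\in\sigma(A),\ \operatorname{Re}z\ge0}|\Delta_a(z)| .$$

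**Theorem A (stability criterion).** *Under* (K), *equation* (1) *is well posed in $\mathcal H$, and the following hold.*

1. *$\int_0^\infty\|S(t)\|\,dt<\infty$ if and only if $\kappa>0$. In that case $\|S(t)\|\to0$.*
2. *The equation is exponentially stable if $\kappa>0$ and, for some $\eta>0$,*
$$\int_0^\infty e^{\eta t}|g|\,dt+\mu\int_1^\infty e^{\eta t}|dg|<\infty. \tag{2}$$
3. *Suppose that for large $t$ the kernel is nonnegative and, if $\mu=1$, nonincreasing. Then the equation is exponentially stable if and only if $\kappa>0$ and $\int_0^\infty e^{\eta t}|g|\,dt<\infty$ for some $\eta>0$.*

Here and below, terms multiplied by $\mu$ are absent when $\mu=0$.

The energies of [1] add a history term to $F_0$. That term is bounded by $C(F_0+|g'|*F_0)$ in type I, and by $C(F_0+g*F_0)$ in types II and III. So for the monotone, exponentially decaying kernels of [1, 3], these energies decay exponentially whenever $\|S(t)\|$ does.

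Call a function $\varphi$ *subexponential* if it is positive, nonincreasing and integrable on some half-line, $\varphi(t+1)/\varphi(t)\to1$, and

$$\chi(T):=\sup_{t\ge2T}\frac1{\varphi(t)}\int_T^{t-T}\varphi(t-s)\varphi(s)\,ds\longrightarrow0\qquad(T\to\infty).$$

Examples are $t^{-q}$ with $q>1$ and $t^{-1}(\log t)^{-2}$, because these satisfy $\varphi(t/2)\le C\varphi(t)$. Another is $e^{-t^q}$ with $0<q<1$, because $t^q-(t-s)^q\le qs^q$ for $s\le t/2$.

**Theorem B (exact rate).** *Assume* (K) *and $\kappa>0$.*

1. *If $\varphi$ is subexponential and $\int_s^{s+1}|g|+\mu|dg|([s,s+1))\le\varphi(s)$ for large $s$, then $\|S(t)\|=O(\varphi(t))$.*
2. *If $g$ itself is subexponential, then $S(t)/g(t)$ converges in operator norm to the nonzero operator*
$$(u_0,u_1,u_2)\longmapsto\gamma_0^{-2}\Big((\lambda\beta-\mu\gamma)u_0+\lambda A^{-1}(\alpha u_1+u_2),\ 0,\ 0\Big).$$

So the true decay rate of $F_0$ is $g(t)^2$. For example, take type I with $g=c(1+t)^{-q}$, $q>1$, $\delta>0$ and $0<\varrho<\gamma$. Then $\kappa>0$ (see Section 6), and the bound $F_0=O(t^{-q})$ improves to the optimal $F_0=O(t^{-2q})$. The history term is then $O(t^{-q-1})$, which is also smaller than the kernel.

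Call (1) *universally stable* if $\kappa>0$ for every $A$. Write $g_c(\omega)=\int_0^\infty g\cos\omega t\,dt$ and $g_s(\omega)=\int_0^\infty g\sin\omega t\,dt$, and put

$$D(\omega)=\delta+(\lambda-\alpha\mu)g_c(\omega)+(\alpha\lambda+\mu\omega^2)\frac{g_s(\omega)}\omega,\qquad s_*=-\min_{x>0}\frac{\sin x}{x}=0.2172\ldots$$

**Theorem C (sharp thresholds).** *Let $g\ge0$ be integrable, with $\varrho>0$.*

1. *Type I is universally stable if and only if $\delta>0$, $\varrho<\gamma$ and $D>0$ on $(0,\infty)$.*
2. *Type I is universally stable if $g$ is nonincreasing, $\varrho<\gamma$ and $s_*\varrho\le\delta$. Conversely, let $A$ be any unbounded operator and let $s_*\varrho>\delta$. Then some smooth positive kernel of mass $\varrho$, satisfying $g'\le-c_0g$ with $c_0>0$, produces an exponentially growing solution.*
3. *For nonincreasing $g$, type II is universally stable if and only if $\varrho\le\beta-\gamma/\alpha$.*
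4. *For nonincreasing $g$, type III is universally stable if $\lambda\le\alpha$, $\lambda\varrho<\gamma$ and $(\alpha-\lambda)\varrho\le\delta$. When $\delta=0$ we also assume that $g$ is locally absolutely continuous.*

By Theorem A(3), in each universally stable case above the decay is exponential exactly when $g$ has an exponential moment. In particular, for any unbounded $A$, **convexity can be deleted from [1, Theorem 1.4] if and only if $\alpha\beta\ge(1+s_*)\gamma$.**

**Theorem D (critical and supercritical type II).** *Consider type II with $\delta\le0$ and $g(t)=\varrho\nu e^{-\nu t}$, where $\varrho,\nu>0$. Put $c=\frac{\gamma+\nu(\beta-\varrho)}{\alpha+\nu}$. The equation is exponentially stable if and only if*

$$a_0\,c(\beta-c)>\nu(\gamma-\alpha c). \tag{3}$$

*For every $A$ and every $\delta\le0$, some such kernel satisfies* (3). *If $\delta=0$, then* (3) *reads $a_0c>\alpha\nu$, and it holds for every mass $\varrho>0$ once $\nu$ is small enough.*

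This answers the question in [6]. A kernel of arbitrarily small mass stabilizes the critical equation, but among exponential kernels it must decay slowly enough.

**Method.** The main difficulty is to obtain bounds uniform over the unbounded set $\sigma(A)$. We first treat truncated kernels and then expand in powers of the tail. This adapts Newman's proof of Wiener's lemma [12]. The limit calculus in Section 5 follows the scalar theory of subexponential functions [13, 14].

## 3. Truncated kernels and well-posedness

Constants $C$ may depend on the data of the problem and on the truncation point $N$ below. They never depend on $a$, $z$, $t$ or the summation index $j$.

### 3.1 Scalar reduction

Let $a\ge a_0$ and $p=\sqrt a$. Let $S_a(t)$ be the $3\times3$ solution matrix of (1) with $A=a$, in the variables $(pu,pu',u'')$. By Picard iteration and Gronwall's lemma it exists, is continuous in $(a,t)$, and is exponentially bounded for fixed $a$.

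Put $B=\beta-\mu\hat g$, $\Gamma=\gamma-\lambda\hat g$ and $\zeta=z/p$. For large $\operatorname{Re}z$,

$$\hat S_a=\begin{pmatrix}z&-1&0\\0&z&-p\\p\Gamma&pB&z+\alpha\end{pmatrix}^{-1}
=\frac1{\Delta_a}\begin{pmatrix}\zeta^2+\alpha\zeta/p+B&\zeta/p+\alpha/a&1/p\\-\Gamma&\zeta^2+\alpha\zeta/p&\zeta\\-\Gamma\zeta&-B\zeta-\Gamma/p&\zeta^2\end{pmatrix}. \tag{4}$$

The matrix being inverted has determinant $a\Delta_a$.

Write the third column of $S_a$ as $(\phi_0/p,\phi_1,\phi_2)$, so that $\hat\phi_l=\zeta^l/\Delta_a$. The last matrix in (4) has the form $\sum_{l=0}^2(X_l+\hat gY_l)\zeta^l$, where the matrices $X_l,Y_l$ are independent of $z$ and bounded for $a\ge a_0$. Hence

$$S_a=\sum_{l=0}^2\big(X_l\,\phi_l+Y_l\,(g*\phi_l)\big). \tag{5}$$

### 3.2 Estimates for a truncated kernel

Fix $N\ge1$ and put $h=g\mathbf 1_{(0,N)}$. Let $\Delta_a^N$ and $\phi_l^N$ be the objects above with $h$ in place of $g$. The function $\Delta_a^N$ is entire.

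By (K), we can write $\mu h=k+b$ with both terms compactly supported, $b$ of bounded variation, and $k\ge0$ nonincreasing with $\int k\le\beta/4$. Indeed, take for $k$ the monotone part of $g$ restricted to a short interval at $0$. If $\mu=0$, take $k=b=0$.

The function $tk(t)$ has variation at most $2\int k$. Thus $\mu t h(t)$ has bounded variation, and $\mu z\hat h'(z)$ is bounded on $\operatorname{Re}z\ge-1$. On that half-plane, for a sufficiently large constant $L$, we get

$$|\partial_z\Delta_a^N|\le C\Big(1+\frac{|z|^2}a\Big),\qquad\text{and}\qquad |\Delta_a^N|\ge\frac{|z|^3}{4a}\quad\text{if }|z|^2\ge La. \tag{6}$$

Define
$$Q_a(z)=\frac{1+|z|^2/a}{|\Delta_a^N(z)|}.$$

**Lemma 1.** *There is $x_0\ge1$ such that, for all $a\ge a_0$ and $x\ge x_0$, the function $\Delta_a^N$ has no zero on $\operatorname{Re}z=x$ and*
$$\int_{\mathbb R}Q_a(x+i\omega)^2\,d\omega\le C/x .$$

*Proof.* Let $v$ solve $v''+a(\beta v-k*v)=0$ with $v(0)=0$ and $v'(0)=1$. With $K(t)=\int_t^\infty k$, the equation reads
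$$v''+a(\beta-K(0))v+aK*v'=0 .$$
The kernel $K$ is nonnegative, nonincreasing and convex. It is therefore of positive type [15, Chapter 16], so $\int_0^Tv'\,(K*v')\,dt\ge0$ for all $T$. Multiplying the equation by $v'$ and integrating gives $|v'|\le1$.

The Laplace transform of $v'$ is $z/W$, where $W=z^2+a(\beta-\hat k)$. For $z=x+i\omega$ with $x>0$, the trivial bound and Plancherel's theorem give
$$|z/W|\le1/x,\qquad \int_{\mathbb R}|z/W|^2d\omega\le\pi/x .$$

Put $\tilde Q=(a+|z|^2)/|(z+\alpha)W|$. If $|z|^2\le a\beta/4$, then $|W|\ge a\beta/2$ and $\tilde Q\le C/|z|$. Otherwise $\tilde Q\le C|z/W|$. Thus $\tilde Q\le C/x$ and $\int\tilde Q^2d\omega\le C/x$.

Finally,
$$a\Delta_a^N=(z+\alpha)W+a\big(-\delta+\alpha\hat k-\lambda\hat h-z\hat b\big).$$
The last term has modulus at most $Ca\le C\tilde Q\,|(z+\alpha)W|$. For large $x$ this is at most $\frac12|(z+\alpha)W|$, and then $Q_a\le2\tilde Q$. ∎

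Let $f_l=\zeta^l/\Delta_a^N$, the transform of $\phi_l^N$. By (6), on $\operatorname{Re}z\ge-1$,

$$|f_l|\le Q_a,\qquad |f_l'|\le C\Big(Q_a^2+\frac{Q_a}{1+|z|}\Big)\le C\Big(Q_a^2+\frac1{(1+|z|)^2}\Big). \tag{7}$$

For fixed $a$ we have $Q_a=O(1/|z|)$, so $f_l'=O(|z|^{-2})$. Laplace inversion and Cauchy's theorem give

$$t\,\phi_l^N(t)=-\frac1{2\pi}\int_{\mathbb R}e^{(x+i\omega)t}f_l'(x+i\omega)\,d\omega \tag{8}$$

whenever $x\ge-1$ and $\Delta_a^N$ has no zero in $\operatorname{Re}z\ge x$. Taking $x=x_0+1/t$ and using Lemma 1, we obtain

$$|\phi_l^N(t)|\le Ce^{x_0t}. \tag{9}$$

### 3.3 Well-posedness

We have $\phi_l=\phi_l^N$ on $[0,N]$, and $N$ is arbitrary. By (5) and (9), $S_a(t)$ is bounded on bounded time intervals, uniformly in $a$.

The functional calculus of $A$ therefore defines a strongly continuous family $S(t)$ on $\mathcal H\cong H^3$. It solves (1) for data with bounded spectral support, and hence for all data by density. Uniqueness follows by applying the spectral projections of bounded intervals, which reduce (1) to the case of a bounded operator. Moreover,

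$$\|S(t)\|=\sup_{a\in\sigma(A)}\|S_a(t)\| .$$

## 4. Proof of Theorem A

### 4.1 Sufficiency of $\kappa>0$

Let $a\in\sigma(A)$ and $\theta=2/\kappa$. Put $r=g\mathbf 1_{[N,\infty)}$ and define the finite measure
$$m=\lambda r\,dt+\mu\,dr ,$$
where $dr$ includes the jump at $N$. Then $\Delta_a=\Delta_a^N-\hat m$.

By (K), the total variation $\|m\|$ tends to $0$ as $N\to\infty$. Fix any $N$ with $\|m\|\le\kappa/4$. Then $|\Delta_a^N|\ge3\kappa/4$ on $\operatorname{Re}z\ge0$.

Enlarge $L$ so that the second bound in (6) gives $|\Delta_a^N|\ge\kappa$ for $|z|^2\ge La$. For $|z|^2\le La$, the first bound in (6) is a uniform Lipschitz bound. Hence there is $\varepsilon\in(0,1)$, independent of $a$, such that

$$|\Delta_a^N|\ge1/\theta\quad\text{and}\quad Q_a\le C\qquad\text{on }\operatorname{Re}z\ge-\varepsilon .$$

By (6), the logarithmic derivative of $\Delta_a^N$ is bounded there by $CQ_a\le C$. Integrating it along horizontal segments gives $Q_a(-\varepsilon+i\omega)\le CQ_a(x_0+i\omega)$. Lemma 1 now yields

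$$\int_{\mathbb R}Q_a(-\varepsilon+i\omega)^2\,d\omega\le C. \tag{10}$$

Let $\psi_{l,j}=\phi_l^N*(\phi_0^N)^{*j}$, whose transform is $f_l/(\Delta_a^N)^j$. We claim that

$$|\psi_{l,j}(t)|\le C\theta^je^{-\varepsilon t}\qquad(j\ge0,\ t\ge0). \tag{11}$$

For $j=0$, use (9) when $t\le1$. When $t\ge1$, use (8) with $x=-\varepsilon$, together with (7) and (10). For $j\ge1$, the transform is bounded by $\theta^{j-1}Q_a^2$ on $\operatorname{Re}z\ge-\varepsilon$. We may therefore invert it on the line $\operatorname{Re}z=-\varepsilon$, and (10) gives the claim.

Since $\theta\|m\|\le1/2$, the series in

$$\phi_l=\sum_{j\ge0}\psi_{l,j}*m^{*j} \tag{12}$$

converges uniformly and in $L^1$. Its transform is $f_l/(1-\hat m/\Delta_a^N)=\zeta^l/\Delta_a$. Its terms are continuous, since $\psi_{l,j}(0)=0$ for $j\ge1$. So (12) holds for all $t\ge0$.

Write $e_\varepsilon(t)=e^{-\varepsilon t}\mathbf 1_{t\ge0}$. From (5), (11) and (12),

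$$\|S(t)\|\le C\big(\Phi+|g|*\Phi\big)(t),\qquad \Phi=e_\varepsilon*\sum_{j\ge0}\theta^j|m|^{*j}. \tag{13}$$

This bound is the convolution of $e_\varepsilon$ with a finite measure. It is therefore bounded and integrable, and it tends to zero.

If (2) holds, dominated convergence gives $\eta'\in(0,\min(\varepsilon,\eta))$ with $\theta\int e^{\eta't}|m|(dt)<1$. Then (13) gives $\|S(t)\|\le Ce^{-\eta't}$. This proves part 2.

### 4.2 Necessity of $\kappa>0$

Suppose $\int_0^\infty\|S\|\,dt<\infty$. Then $\hat S_a$ is continuous on $\operatorname{Re}z\ge0$, analytic in the interior, and bounded uniformly in $a\in\sigma(A)$. By analytic continuation it is the inverse matrix in (4) throughout this half-plane. In particular $\Delta_a\ne0$ there.

The entries $(2,1)$ and $(1,3)$, and the difference of the entries $(1,1)$ and $(2,2)$, give

$$|B(z)|+|\Gamma(z)|+a^{-1/2}\le C|\Delta_a(z)| . \tag{14}$$

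Suppose that $\Delta_{a_n}(z_n)\to0$. Then $a_n\to\infty$, $B(z_n)\to0$ and $\Gamma(z_n)\to0$. Since $B\to\beta$ at infinity, a subsequence of $(z_n)$ converges to a point $z_*$ with $B(z_*)=\Gamma(z_*)=0$. But then $\Delta_{a_n}(z_*)=O(1/a_n)$, which contradicts (14). This completes part 1.

### 4.3 Proof of part 3

If $g$ is eventually nonincreasing and has an exponential moment, integration by parts shows that $|dg|$ has one near infinity. So sufficiency follows from part 2.

Conversely, exponential stability gives $\kappa>0$ by part 1. Fix $a\in\sigma(A)$. The function $\hat\phi_0$ is analytic near $0$, and $\Delta_a\hat\phi_0=1$ on $\operatorname{Re}z\ge0$. Hence $(\lambda+\mu z)\hat g(z)$ extends analytically to a neighbourhood of $0$. So does $\hat g$, because it is bounded on $\operatorname{Re}z\ge0$ and thus has no pole at $0$.

By Landau's theorem [16, Chapter II, §5], the real point on the line of convergence of the Laplace transform of a nonnegative function is a singularity. Applied to the tail of $g$, this shows that the abscissa of convergence is negative. ∎

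## 5. Proof of Theorem B

**Part 1.** Choose $T_0\ge1$ such that the hypotheses hold on $[T_0,\infty)$ and $\varphi(s)\le2\varphi(s+1)$ there.

Let $T\ge T_0+1$, and let $\mathfrak n$ be a positive measure with $\mathfrak n([s,s+1))\le c_1\varphi(s)$ for $s\ge T$. Then

$$\int_{[T,t-T]}\varphi(t-s)\,\mathfrak n(ds)\le4c_1\chi(T-1)\,\varphi(t)\qquad(t\ge2T). \tag{15}$$

To see this, cover $[T,t-T]$ by the intervals $I_n=[T+n,T+n+1)$ that meet it. On each $I_n$, both $\varphi(s)$ and $\varphi(t-s)$ vary by a factor of at most $2$. So $I_n$ contributes at most $4c_1\int_{I_n}\varphi(t-s)\varphi(s)\,ds$. The intervals lie in $[T-1,t-T+1]$, which gives (15).

For every $N\ge T_0+1$ we have
$$|m|([s,s+1))\le(\lambda+2)\varphi(s)\qquad(s\ge N).$$
Here the jump at $N$ is controlled by $\mu|g(N)|\le\varphi(N)$, which follows from the hypothesis. Since $\theta$ does not depend on $N$, we may choose $N$ in Section 4.1 so large that also $4(\lambda+2)\chi(N-1)\le1/(2\theta)$. With $\varphi_N=\varphi\mathbf 1_{[N,\infty)}$, (15) gives
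$$\varphi_N*|m|\le\varphi_N/(2\theta).$$

Since $\varphi(t+1)/\varphi(t)\to1$, we have $\varphi(s)\le Ce^{\varepsilon(t-s)/2}\varphi(t)$ for $T_0\le s\le t$. Hence $e^{-\varepsilon t}=o(\varphi(t))$. Summing over unit intervals also gives $e_\varepsilon*|m|\le C\varphi_N$. Therefore

$$\theta^j\,e_\varepsilon*|m|^{*j}\le C2^{-j}\varphi_N\qquad(j\ge1). \tag{16}$$

Thus $\Phi\le C\varphi$ on $[N,\infty)$.

Finally, split $\int_0^t\Phi(t-s)|g(s)|\,ds$ at $s=N$ and $s=t-N$. The outer pieces are $O(\varphi(t-N))=O(\varphi(t))$. The middle piece is $O(\varphi(t))$ by (15). Part 1 now follows from (13).

**Part 2.** The preceding argument applies with $\varphi=3g$.

For a uniformly bounded family $f=(f_a(t))_{a\in\sigma(A)}$, write $\Lambda(f)=\lim_{t\to\infty}f_a(t)/g(t)$ when this limit exists uniformly in $a$ and is bounded in $a$. Such a family has an integrable majorant. We claim that if $\Lambda(f)$ exists, then

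$$\Lambda(f*m)=\hat m(0)\Lambda(f)+\lambda\hat f(0),\qquad \Lambda(f*g)=\varrho\Lambda(f)+\hat f(0). \tag{17}$$

For the first formula, fix a large $T$, split $g(t)^{-1}\int f(t-s)\,m(ds)$ into three ranges, and let $t\to\infty$.

* The range $s<T$ tends to $\Lambda(f)\,m([0,T))$.
* The range $T\le s\le t-T$ is $O(\chi(T-1))$, by (15).
* The range $t-T<s\le t$ tends to $\lambda\int_0^Tf$. The term $\mu\,dg$ contributes nothing, because its mass on this range is at most $g(t-T)-g(t)=o(g(t))$.

All three statements are uniform in $a$. Letting $T\to\infty$ proves the first formula. The same splitting proves the second.

By (11), $\Lambda(\psi_{l,j})=0$. Iterating (17) gives, for $j\ge1$,
$$\Lambda(\psi_{l,j}*m^{*j})=j\lambda\,\hat m(0)^{j-1}\hat\psi_{l,j}(0).$$
Here $\hat\psi_{l,j}(0)=0$ for $l=1,2$, and $\hat\psi_{0,j}(0)=\Delta_a^N(0)^{-j-1}$. By (16), we may take the limit term by term in (12). Since $\Delta_a^N(0)-\hat m(0)=\gamma_0$, we get
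$$\Lambda(\phi_0)=\lambda\gamma_0^{-2},\qquad \Lambda(\phi_1)=\Lambda(\phi_2)=0 .$$

Also $\hat\phi_0(0)=1/\gamma_0$ and $\hat\phi_1(0)=\hat\phi_2(0)=0$. So (5) and (17) give

$$\Lambda(S_a)=\frac{\lambda}{\gamma_0^{2}}(X_0+\varrho Y_0)+\frac{Y_0}{\gamma_0}
=\frac\lambda{\gamma_0^2}\begin{pmatrix}\beta-\mu\varrho&\alpha/a&1/p\\-\gamma_0&0&0\\0&-\gamma_0/p&0\end{pmatrix}+\frac1{\gamma_0}\begin{pmatrix}-\mu&0&0\\\lambda&0&0\\0&\lambda/p&0\end{pmatrix}.$$

The first row is $\gamma_0^{-2}(\lambda\beta-\mu\gamma,\ \lambda\alpha/a,\ \lambda/p)$, and the other rows vanish. In the original variables this is the stated operator. ∎

## 6. Proofs of Theorems C and D

Put $\Delta_\infty(z)=\beta z+\gamma-(\lambda+\mu z)\hat g(z)$ and $M(z)=\Delta_\infty(z)/(z+\alpha)$. Direct computation gives

$$\Delta_a=(z+\alpha)\Big(\frac{z^2}a+M\Big)=(z+\alpha)\Big(\frac{z^2}a+\beta\Big)-\delta-(\lambda+\mu z)\hat g, \tag{18}$$

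$$\operatorname{Im}M(i\omega)=\frac{\omega D(\omega)}{\alpha^2+\omega^2}. \tag{19}$$

For $z=i\sqrt{a\beta}+\xi$ we also have, locally uniformly in $\xi$,

$$(z+\alpha)(z^2/a+\beta)\to-2\beta\xi\qquad(a\to\infty). \tag{20}$$

**Lemma 2.** *Suppose $\mu=0$ or $g\in W^{1,1}(0,\infty)$, and put $d=\delta+\mu g(0)$. Then $\kappa>0$ if and only if both of the following hold:*

* *no $\Delta_a$ with $a\in\sigma(A)$ vanishes in $\operatorname{Re}z\ge0$;*
* *if $A$ is unbounded, then $d>0$ and $\Delta_\infty$ does not vanish in $\operatorname{Re}z\ge0$.*

*Proof.* By the Riemann–Lebesgue lemma, $(\lambda+\mu z)\hat g(z)\to\mu g(0)$ as $|z|\to\infty$ in the closed right half-plane.

If $\kappa>0$, the nonvanishing conditions are clear. If $A$ were unbounded and $d\le0$, then (18) and (20) with $\xi=-d/(2\beta)\ge0$ would give $\kappa=0$.

Conversely, assume the two conditions, and suppose $\Delta_{a_n}(z_n)\to0$. By compactness and the nonvanishing conditions, $|z_n|\to\infty$. By (18), $(z_n+\alpha)(z_n^2/a_n+\beta)\to d$. Hence $z_n^2/a_n\to-\beta$, so $A$ is unbounded, and $z_n(z_n^2/a_n+\beta)\to d$. Multiplying by $a_n/z_n^2$ gives
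$$z_n+\beta a_n/z_n\to-d/\beta<0 .$$
This is impossible, since the left side has nonnegative real part. ∎

In particular, if $\delta\le0$ and $A$ is unbounded, no integrable kernel of type I, of any sign, gives exponential stability. This extends the negative result of [4].

**Lemma 3.** *If $\gamma_0>0$, $D>0$ on $(0,\infty)$ and $\liminf_{\omega\to\infty}D(\omega)>0$, then* (1) *is universally stable.*

*Proof.* The function $\operatorname{Im}M$ is harmonic in the first quadrant and continuous on its closure. It vanishes on the real axis and tends to $0$ at infinity. By (19), it is positive on the positive imaginary axis. By the maximum principle, $\operatorname{Im}M>0$ wherever $\operatorname{Re}z\ge0$ and $\operatorname{Im}z>0$. Since $\operatorname{Im}z^2\ge0$ there, (18) shows that $\Delta_a\neq0$ there.

For real $x>0$, the Cauchy–Riemann equations give $M'(x)=\partial_y\operatorname{Im}M(x+iy)|_{y=0}\ge0$. Hence $M(x)\ge M(0)=\gamma_0/\alpha>0$. By conjugation symmetry, $\Delta_a$ has no zero in $\operatorname{Re}z\ge0$.

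By the maximum principle for $1/\Delta_a$, it remains to bound $|\Delta_a(i\omega)|$ from below. For some $\omega_0>0$, we have $|\Delta_a(i\omega)|\ge\gamma_0/2$ whenever $|\omega|\le\omega_0$ and $a\ge a_0$. For $\omega\ge\omega_0$, (18) and (19) give
$$|\Delta_a(\pm i\omega)|\ge\frac{\omega D(\omega)}{\sqrt{\alpha^2+\omega^2}},$$
which is bounded below by a positive constant. ∎

For nonincreasing $g$, Fubini's theorem gives

$$\varrho=\int_0^\infty s\,|dg|(s),\qquad g_c=\int_0^\infty\frac{\sin\omega s}\omega\,|dg|(s),\qquad g_s=\int_0^\infty\frac{1-\cos\omega s}\omega\,|dg|(s)\ge0. \tag{21}$$

### Proof of Theorem C

**Part 1.** Here $D=\delta+g_c+\alpha g_s/\omega$, which tends to $\delta$ at infinity. Sufficiency follows from Lemma 3.

Conversely, assume universal stability. Lemma 2 gives $\delta>0$. On $[0,\infty)$ the function $\Delta_a$ is real, has no zero, and tends to $+\infty$. Hence $\gamma-\varrho=\Delta_a(0)>0$.

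Suppose $D(\omega)=0$ for some $\omega>0$. Then $M(i\omega)$ is real, and
$$\alpha M(i\omega)=\operatorname{Re}\Delta_\infty(i\omega)=\gamma-g_c(\omega)>0 .$$
So $\Delta_a(i\omega)=0$ for $a=\omega^2/M(i\omega)$, a contradiction. Thus $D$ has no zero, and it is positive because its limit is.

**Part 2.** By (21),
$$D(\omega)-\delta=\int_0^\infty\Big[\frac{\sin\omega s}{\omega s}+\alpha\frac{1-\cos\omega s}{\omega^2s}\Big]\,s\,|dg|(s).$$
The bracket is strictly greater than $-s_*$: either its second term is positive or both terms vanish. Hence $D>\delta-s_*\varrho\ge0$, and part 1 applies.

For the converse, choose $x_*>0$ with $\sin x_*/x_*=-s_*$. The functions $e^{-t/n-t^n}$, normalized to have mass $\varrho$, converge in $L^1$ to $\varrho\mathbf 1_{(0,1)}$. So one of them, call it $G$, satisfies
$$\operatorname{Re}\hat G(ix_*)<-\delta,\qquad G'\le-G/n .$$

For $a\in\sigma(A)$, take $g(t)=\nu G(\nu t)$ with $\nu=\sqrt{a\beta}/x_*$. This kernel is smooth and positive, has mass $\varrho$, and satisfies $g'\le-(\nu/n)g$. By (18) and (20), as $a\to\infty$ in $\sigma(A)$,
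$$\Delta_a(i\sqrt{a\beta}+\xi)\to-2\beta\xi-\delta-\hat G(ix_*)$$
locally uniformly in $\operatorname{Re}\xi>0$. The limit has a zero in that half-plane. By Hurwitz's theorem, for large $a$ the function $\Delta_a$ has a zero $z_*$ with $\operatorname{Re}z_*>0$.

Fix such an $a$ and its kernel, and let $0<x<\operatorname{Re}z_*$. If $e^{-xt}\|S(t)\|$ were bounded, the identity $\Delta_a\hat\phi_0=1$ would extend to $z_*$, which is impossible. By the uniform boundedness principle, $e^{-xt}\|S(t)U_0\|$ is unbounded for some $U_0\in\mathcal H$.

**Part 3.** Here $D=\delta-\alpha g_c+\omega g_s$. Suppose $\alpha\varrho\le\delta$. For $\omega>0$ we have $g_c<\varrho$ and $g_s\ge0$, so $D>0$. Also $\liminf_{\omega\to\infty}D\ge\delta>0$, and Lemma 3 applies.

Now suppose $\alpha\varrho>\delta$. Then $D(0+)<0$, so $\arg M(i\eta)<0$ for small $\eta>0$. Also $M(z)\to\gamma/\alpha>0$ as $z\to0$. On the arc $z=\eta e^{i\vartheta}$, $\pi/3\le\vartheta\le\pi/2$, a continuous argument of $-M(z)/z^2$ is
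$$\arg M(z)+\pi-2\vartheta .$$
For small $\eta$ this is positive at $\vartheta=\pi/3$ and negative at $\vartheta=\pi/2$. At some point of the arc, therefore, $-M(z)/z^2=1/a$ with $a>0$. Then $\Delta_a(z)=0$, and universal stability fails.

**Part 4.** Here $D=\delta-(\alpha-\lambda)g_c+(\alpha\lambda+\omega^2)g_s/\omega$. If $\delta>0$, then $D>0$ and $\liminf D\ge\delta$, as in part 3.

If $\delta=0$, then $\lambda=\alpha$, and
$$D\ge\omega g_s=\int_0^\infty(1-\cos\omega s)|g'(s)|\,ds>0 .$$
The last integral has a positive lower limit by the Riemann–Lebesgue lemma. In both cases Lemma 3 applies. ∎

**Remark.** Part 1 contains the earlier sufficient conditions for type I.

* For the kernels of [1] and [3], and for $c(1+t)^{-q}$, the function $\alpha g-g'$ is nonnegative, nonincreasing and integrable. Then $D-\delta=\omega^{-1}\int_0^\infty(\alpha g-g')\sin\omega t\,dt\ge0$.
* For bounded nonincreasing $g$, use (21) and
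$$\frac{\sin x}{\omega}+\alpha\frac{1-\cos x}{\omega^2}\ge\frac{\alpha-\sqrt{\alpha^2+\omega^2}}{\omega^2}>-\frac1{2\alpha}.$$
This gives $D>0$ as soon as $g(0)\le2\alpha\delta$, which is twice the range allowed in [2].

### Proof of Theorem D

By Theorem A(3), exponential stability is equivalent to $\kappa>0$. We compute

$$a(z+\nu)\Delta_a=z^4+(\alpha+\nu)z^3+(\alpha\nu+a\beta)z^2+a(\alpha+\nu)c\,z+a\gamma\nu,$$

$$(z+\nu)\Delta_\infty=\beta z^2+(\alpha+\nu)c\,z+\gamma\nu,\qquad d=\delta+\varrho\nu=(\alpha+\nu)(\beta-c).$$

By the Routh–Hurwitz criterion, the quartic has no zero in $\operatorname{Re}z\ge0$ if and only if
$$c>0\quad\text{and}\quad ac(\beta-c)>\nu(\gamma-\alpha c).$$
Taking $a=a_0$ shows that (3) is necessary.

Conversely, since $\delta\le0$, we have
$$\gamma-\alpha c=\frac{\nu(\alpha\varrho-\delta)}{\alpha+\nu}>0 .$$
So (3) forces $0<c<\beta$. The Routh–Hurwitz condition then holds for every $a\ge a_0$. Moreover, the quadratic has no zero in $\operatorname{Re}z\ge0$, and $d>0$. Lemma 2 gives $\kappa>0$.

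To satisfy (3), fix $g(0)=\varrho\nu$ in the interval $(-\delta,\gamma)$ and let $\nu\to0$. Then $c\to(\gamma-g(0))/\alpha\in(0,\beta)$, while the right side of (3) tends to $0$.

Finally, if $\delta=0$, then $\gamma-\alpha c=\alpha(\beta-c)>0$, so (3) becomes $a_0c>\alpha\nu$. For fixed $\varrho$ we have $c\to\beta$ as $\nu\to0$, so this holds for all small $\nu$. ∎

The quartic above, and the associated stability numbers, also appear in [6, §3] for a formally equivalent fourth-order equation on a different phase space. Theorem A is what turns (3) into uniform decay for (1) on all of $\mathcal H$.
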